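\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{rem}[prop]{Remark}

\title[Minkowski inequality for inscribed surfaces]
{A sharp Minkowski inequality for inscribed surfaces in arbitrary codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the sharp Minkowski inequality $\int|H|\ge\sqrt{16\pi A}$, in every codimension and
every genus, for closed surfaces which lie on the boundary of their smallest enclosing ball,
and for polyhedral surfaces whose locally extreme vertices lie on it.
It follows from the stronger inequality $\int|H|\ge A/R+4\pi R$, where $R$ is the radius of the ball.
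For arbitrary closed surfaces the latter holds with an explicit error term.
\end{abstract}

\maketitle

\section{Introduction}

Let $x:\Sigma\to\R^N$, $N\ge3$, be a smooth immersion of a closed connected surface, orientable or not.
We write $H=-\Delta x$ for the mean curvature vector, so that $|H|=2$ on the unit sphere, $A$ for the area, and
$M=\int_\Sigma|H|\,dA$. For convex surfaces in $\R^3$, Minkowski \cite{Mk} proved that
\begin{equation}\label{mink}
M\ge\sqrt{16\pi A}.
\end{equation}
This was extended to star-shaped mean convex surfaces in \cite{GL}, and to axisymmetric spheres in \cite{DHMT},
where the general case was left open. Very recently Li and Li \cite{LL}, Fogagnolo and Mazzieri \cite{FM},
and Luo and Wei \cite{LW} proved \eqref{mink} for all closed embedded surfaces in $\R^3$.
Related sharp bounds for the diameter and the mean width are due to Topping \cite{T} and Miura \cite{Mi}.

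It is natural to ask whether \eqref{mink} holds in every codimension, as Willmore's inequality
$\int|H|^2\ge16\pi$ does \cite{C}. The Michael--Simon inequality \cite{MS} gives \eqref{mink} with a smaller constant,
and even its sharp form \cite{Br} gives only half of the right hand side.
In this paper we answer the question for inscribed surfaces, smooth or polyhedral.
We do not settle it for all surfaces.

By a {\it polyhedral surface} we mean a map $x$ from a closed connected simplicial surface to $\R^N$
which is affine and injective on each triangle. In this case
$$M=\sum_e\ell_e\theta_e,$$
where $\ell_e$ is the length of the edge $e$ and $\pi-\theta_e\in[0,\pi]$ is the angle between the two triangles at $e$.
A vertex is {\it locally extreme} if some linear function has a strict local maximum there.

In both cases we let $R$ be the radius of the smallest closed ball containing $x(\Sigma)$.
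We place the origin at its centre and call its boundary the {\it circumsphere}.
A sphere containing $x(\Sigma)$, or containing all the vertices, is the circumsphere exactly when
these points do not lie in an open hemisphere. Our main result is as follows.

\begin{theo}\label{main}
Let $N\ge3$, and let $x:\Sigma\to\R^N$ be either
\newline
(i) a smooth closed connected immersed surface contained in its circumsphere, or
\newline
(ii) a polyhedral surface whose locally extreme vertices lie on its circumsphere.
\newline
Then
\begin{equation}\label{strong}
M\ \ge\ \frac AR+4\pi R\ \ge\ \sqrt{16\pi A}.
\end{equation}
In case (i), equality holds in the first inequality if and only if the surface is a round $2$-sphere.
\end{theo}

No convexity, embeddedness or topological condition is assumed.
The first inequality in \eqref{strong} is sharp at two different extremes, the round sphere and the thin needle.
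It is stronger than \eqref{mink} even for convex polyhedra in $\R^3$, and it fails for some convex surfaces
which are not inscribed; see Remark \ref{sharp}.
For a surface in the unit sphere, with mean curvature vector $H_S$ in that sphere and not contained in an open hemisphere, it reads
$$\int_\Sigma\Big(\sqrt{4+|H_S|^2}-1\Big)\,dA\ge4\pi .$$
This strengthens Willmore's inequality $\int(1+\frac14|H_S|^2)\ge4\pi$ for such surfaces,
and the integrand has only linear growth.

Theorem \ref{main} is a consequence of an inequality for arbitrary surfaces.
Let $\gamma$ be the standard Gaussian measure on $\R^N$, and let $f_\xi=x\cdot\xi$. For a Borel set $E\subset\Sigma$ put
\begin{equation}\label{tau}
\tau(E)=\int_{\R^N}\#\{p\in E\ |\ \text{$f_\xi$ has a strict local maximum at $p$}\}\,d\gamma(\xi).
\end{equation}
This is the part of the total absolute curvature of Chern and Lashof \cite{CL} carried by the maxima;
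see \cite{Ba} for critical points on polyhedra. For a smooth surface in $\R^3$ with Gauss curvature $K$, we have $d\tau=K_+dA/4\pi$.
For a polyhedral surface, $\tau$ is supported on the locally extreme vertices.

\begin{theo}\label{general}
Every closed connected surface in $\R^N$, smoothly immersed or polyhedral, satisfies
\begin{equation}\label{err}
M\ \ge\ \frac AR+4\pi R-\frac{4\pi}R\int_\Sigma(R^2-|x|^2)\,d\tau .
\end{equation}
In particular \eqref{mink} holds whenever $\int_\Sigma(R^2-|x|^2)\,d\tau\le\big(R-\sqrt{A/4\pi}\,\big)^2$.
\end{theo}

The closest earlier work is \cite{LL}. There, for a domain in $\R^3$, the number of components of
the superlevel sets of a height function is integrated over the levels, and the resulting {\it component function}
is shown to be a supersolution of a linear equation on $S^2$. We use the same device.
The argument of \cite{LL} then rests on an obstacle problem and on the spectral gap of $S^2$.
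In higher codimension the corresponding spectral inequality on $S^{N-1}$ has equality for the $N$-dimensional ball, and
is strict for the convex hull of a round $2$-sphere, so it cannot give the constant in \eqref{mink}.

We replace that step by a weight $F(t)$ on the levels. A critical point at height $t$ then contributes
$tF(t)-|x|^2F'(t)$, up to sign. If $F$ is the Mills ratio of the Gaussian distribution and $|x|=1$, this
equals $1$, and the contributions add up to a number of components.

The paper is arranged as follows. In \S2 we study the weighted component function along lines of height functions.
In \S3 we derive an integral inequality for a general weight, and in \S4 we choose the weight.
The theorems are proved for smooth surfaces in \S5 and for polyhedral surfaces in \S6.

\section{The component function}

In this section and the next, $\Sigma$ is real analytic and $x$ is a real analytic embedding.
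We fix a bounded Lipschitz function $F\ge0$ on $\R$ which is $C^1$ away from $0$. We set $F'(0)=0$ and
$\Phi(t)=\int_0^tF$. The number of components of a set $U$ is denoted by $b_0(U)$. For a function $f$ on $\Sigma$ let
$b(f,t)=b_0(\{f>t\})$ and
\begin{equation}\label{P}
P(f)=\int_\R F(t)\big(b(f,t)-\mathbf 1_{\{t<0\}}\big)\,dt .
\end{equation}
Since $\Sigma$ is connected, the integrand vanishes for large $|t|$.
Every component of $\{f>t\}$ contains a local maximum, so $b(f,t)$ is at most the number of critical points of $f$.

Let $\mathcal N=\{(p,\xi)\ |\ \xi\in N_p\}$ be the normal bundle and $\nu:\mathcal N\to\R^N$ the proper map $\nu(p,\xi)=\xi$.
Then $\nu^{-1}(\xi)$ is the critical set of $f_\xi$, and $\xi$ is a regular value of $\nu$ exactly when $f_\xi$ is a Morse function.
We call $\xi$ {\it good} if $f_\xi$ is a Morse function with distinct critical values.
Near a regular value the critical points $p_i(\xi)$ vary analytically, and the critical values
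have gradients $x(p_i)$, which are distinct. So by Sard's theorem almost every $\xi$ is good.

Let $\xi$ be good and $f=f_\xi$. As $t$ decreases through $f(p)$, where $p$ is a critical point,
$b(f,t)$ changes by an integer $\eps(p)$. By Morse theory, $\eps(p)=1$ at a local maximum, $\eps(p)\in\{0,-1\}$ at a saddle,
and $\eps(p)=0$ at a local minimum. For regular values $t$ we thus have
\begin{equation}\label{sum}
b(f,t)=\sum_{f(p)>t}\eps(p),\qquad \sum_p\eps(p)=1,\qquad P(f)=\sum_p\eps(p)\Phi(f(p)).
\end{equation}
At a critical point we write $B=-\nabla^2f$, so that $\tr B=H\cdot\xi$.

Fix a unit vector $v$ and let $g=x\cdot v$. We call a line $\{\xi_0+sv\ |\ s\in\R\}$ {\it good} if it is transversal to $\nu$
and almost all of its points are good. By Sard's theorem, applied to $\nu$ followed by the projection to $v^\perp$,
and by Fubini's theorem, almost every line parallel to $v$ is good. On such a line write $f_s=f_{\xi_0}+sg$ and $P(s)=P(f_s)$.

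\begin{lem}\label{line}
On a good line, the number of critical points of $f_s$ is locally bounded in $s$, and $P(s)$ is continuous.
Outside a locally finite set of $s$, the point $\xi_0+sv$ is good and
\begin{equation}\label{P1}
P'(s)=\sum_p\eps(p)F(f_s(p))\,g(p).
\end{equation}
Outside this set $P'$ is locally Lipschitz, and almost everywhere
\begin{equation}\label{P2}
P''(s)=\sum_p\eps(p)\Big[F'(f_s(p))\,g(p)^2+F(f_s(p))\,B^{-1}(\nabla g,\nabla g)\Big].
\end{equation}
At the exceptional points, $P'$ has finite one-sided limits.
\end{lem}

\begin{proof}
By transversality, $\Gamma=\{(s,p)\ |\ df_s(p)=0\}$ is a nonsingular analytic curve, and $s:\Gamma\to\R$ is proper.
Transversality says that the image of $\nabla^2f_s$ and the vector $\nabla g$ span $T_p\Sigma$.
Hence $dg$ is nonzero on every nonzero vector in the kernel of $\nabla^2f_s$.
If $s$ were constant on a component of $\Gamma$, this component would be a closed curve in $\Sigma$ tangent to that kernel.
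Then $g$ would have no critical point along the curve, which is impossible.

It follows that near each point $(s_0,p_0)$ of $\Gamma$ there is an analytic parameter $\sigma$ with $s-s_0=\pm\sigma^k$ for some $k\ge1$.
By properness, the number of critical points is locally bounded, and $f_s$ is a Morse function outside a locally finite set.
Moreover, on each side of any $s_0$ the critical points $p_i(s)$ and the critical values $c_i(s)$ are
convergent power series in a root of $|s-s_0|$. Two of the $c_i$ cannot agree identically, because almost every point of the line is good.
So they agree only on a locally finite set.

If $t$ is a regular value of $f_{s_0}$, then $b(f_s,t)=b(f_{s_0},t)$ for $s$ near $s_0$.
Hence $P$ is continuous by dominated convergence, and $\eps(p_i(s))$ is locally constant near good points.
Differentiating $df_s(p_i(s))=0$ gives $p_i'=B^{-1}\nabla g$, and we have $c_i'=g(p_i)$.
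Now \eqref{P1} and \eqref{P2} follow from \eqref{sum}. The value of $F'(0)$ plays no role, since either $c_i$ has isolated zeros
or $g(p_i)=c_i'\equiv0$. The one-sided limits exist because the $p_i(s)$ have one-sided limits.
\end{proof}

The next lemma shows that $P'$ can only jump downwards. Its proof needs no classification of the degenerate critical points.

\begin{lem}\label{jump}
On a good line, $P'(s_0+)\le P'(s_0-)$ for every $s_0$.
\end{lem}

\begin{proof}
Let $f=f_{s_0}$. It suffices to prove that
\begin{equation}\label{second}
P(f+\eta g)+P(f-\eta g)-2P(f)\le o(\eta)\qquad\text{as }\eta\searrow0 .
\end{equation}

(i) We first localise to the critical values. The function $f$ has finitely many critical points.
Near each of them, say $p$, the gradient inequality of {\L}ojasiewicz \cite{L} gives
$|f-f(p)|^\alpha\le C|\nabla f|$ for some $\alpha\in(0,1)$.
If $q$ is a critical point of $f+\sigma g$ with $|\sigma|\le\eta$, then $|\nabla f(q)|\le C\eta$.
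Hence there is a critical point $p$ of $f$ with
\begin{equation}\label{loj}
\operatorname{dist}(q,p)=o(1),\qquad f(q)=f(p)+o(\eta),
\end{equation}
uniformly in $q$ and $\sigma$.

Let $L=1+\max|g|$ and let $\eta$ be small. By \eqref{loj}, a number $t$ at distance more than $L\eta$ from the critical values of $f$
is a regular value of all these functions $f+\sigma g$. For such $t$ we have $b(f\pm\eta g,t)=b(f,t)$.
Fix $\delta>0$ so that distinct critical values of $f$ differ by more than $2\delta$.
For a critical value $c$, put $b_\pm=b(f,c\pm\delta)$ and
$$D_{c,\eta}(u)=b(f+\eta g,c+\eta u)+b(f-\eta g,c-\eta u)-b_+-b_- .$$
These functions are uniformly bounded by Lemma \ref{line}. As $F$ is Lipschitz, the left hand side of \eqref{second} equals
$$\eta\sum_cF(c)\int_{-L}^LD_{c,\eta}(u)\,du+O(\eta^2).$$
By Fatou's lemma it is enough to show that, for almost every fixed $u$, we have $D_{c,\eta}(u)\le0$ when $\eta$ is small.

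(ii) Fix $u$ such that $w=g-u$ is nonzero at every critical point of $f$. Let
$$U=\{f+\eta w>c\},\qquad V=\{f-\eta w>c\}.$$
Then $D_{c,\eta}(u)=b_0(U)+b_0(V)-b_+-b_-$. The Mayer--Vietoris sequence gives
\begin{equation}\label{MV}
b_0(U)+b_0(V)\le b_0(U\cap V)+b_0(U\cup V).
\end{equation}
So it remains to show that $b_0(U\cap V)=b_+$ and $b_0(U\cup V)=b_-$ for small $\eta$.

(iii) We have $U\cap V=\{\varphi>c\}$, where $\varphi=f-\eta|w|$.
Choose a neighbourhood $O$ of the critical set of $f$ such that $w\ne0$ on $\overline O$.
Outside $O$, both functions $f\pm\eta w$ have positive derivative along $\nabla f$ when $\eta$ is small.
In $O$ the function $\varphi$ is smooth, and by \eqref{loj} its critical values have the form
$$f(p)-\eta|w(p)|+o(\eta),$$
where $p$ is a critical point of $f$. Such a value is less than $c$ if $f(p)=c$, and it lies outside $[c,c+\delta]$ otherwise.
Patching $\nabla f$ and $\nabla\varphi$ by a partition of unity, we obtain a smooth vector field along which $\varphi$
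increases at a positive rate on the compact set $\{c\le\varphi\le c+\delta\}$.
Its flow shows that $\{\varphi>c\}$ and $\{\varphi>c+\delta\}$ have the same number of components.
In the band $\{|f-c-\delta|\le\delta/2\}$, the function $\varphi$ is strictly increasing along the gradient lines of $f$.
So $\{\varphi>c+\delta\}$ is homeomorphic to $\{f>c+\delta\}$, and $b_0(U\cap V)=b_+$.

Similarly $U\cup V=\{f+\eta|w|>c\}$. The critical values of $f+\eta|w|$ in $O$ are $f(p)+\eta|w(p)|+o(\eta)$,
and they avoid $[c-\delta,c]$. The same argument gives $b_0(U\cup V)=b_-$.
\end{proof}

\section{A weighted integral inequality}

For $p\in\Sigma$ and $\xi\in\R^N$ put
\begin{equation}\label{G}
G(p,\xi)=tF(t)-|x(p)|^2F'(t),\qquad t=x(p)\cdot\xi .
\end{equation}
Let $\gamma_p$ be the standard Gaussian measure on $N_p$. The Jacobian of $\nu$ is $|\det B|$, so for $h\ge0$ the area formula gives
\begin{equation}\label{area}
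\int_{\R^N}\sum_ph(p,\xi)\,d\gamma=\frac1{2\pi}\int_\Sigma\int_{N_p}h(p,\xi)\,|\det B|\,d\gamma_p\,dA .
\end{equation}
Here and below the sums are over the critical points of $f_\xi$.

\begin{lem}\label{weighted}
We have
\begin{equation}\label{wi}
\int_{\R^N}\sum_p\eps(p)G(p,\xi)\,d\gamma\ \le\
\frac1{2\pi}\int_\Sigma\int_{N_p}F(x\cdot\xi)\,(H\cdot\xi)_+\,d\gamma_p\,dA .
\end{equation}
\end{lem}

\begin{proof}
Let $P_i$ and $P_{ii}$ denote the right hand sides of \eqref{P1} and \eqref{P2} when $v$ is the $i$-th coordinate vector.
Since $B$ is a $2\times2$ matrix, $|B^{-1}||\det B|=|B|\le C|\xi|$.
By \eqref{area}, the functions $(1+|\xi|)P_i$ and $P_{ii}$ are therefore integrable with respect to $\gamma$.

Let $\zeta\ge0$ be smooth with compact support. We integrate by parts on the good lines parallel to the $i$-th axis.
By Lemmas \ref{line} and \ref{jump} and Fubini's theorem,
\begin{equation}\label{ibp}
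\int P_i\,(\xi_i\zeta-\partial_i\zeta)\,d\gamma\le\int P_{ii}\,\zeta\,d\gamma .
\end{equation}
Let $\zeta\nearrow1$ with $\sup|D\zeta|\to0$, and sum over $i$. Since $\sum_i\nabla x_i\otimes\nabla x_i$ is the identity of $T_p\Sigma$,
$$\sum_i\xi_iP_i=\sum_p\eps(p)\,tF(t),\qquad
\sum_iP_{ii}=\sum_p\eps(p)\big[|x|^2F'(t)+F(t)\tr B^{-1}\big].$$
Hence the left hand side of \eqref{wi} is at most $\int\sum_p\eps(p)F(t)\tr B^{-1}\,d\gamma$.
If $\eps(p)\ne0$, then $\eps(p)$ is the sign of $\det B$. As $\tr B^{-1}=\tr B/\det B$, at every critical point we have
$$\eps(p)\tr B^{-1}\le\frac{(H\cdot\xi)_+}{|\det B|}.$$
The lemma now follows from \eqref{area}.
\end{proof}

\section{Choice of the weight}

From now on we scale so that $R=1$, and we take
\begin{equation}\label{F}
F(t)=\begin{cases}
\displaystyle e^{t^2/2}\int_t^\infty e^{-s^2/2}\,ds=\int_0^\infty e^{-ts-s^2/2}\,ds,& t\ge0,\\[8pt]
\sqrt{\pi/2},& t\le0 .
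\end{cases}
\end{equation}
On $(0,\infty)$ this function is positive, decreasing and convex, and
\begin{equation}\label{ode}
tF-F'=1,\qquad -1\le F'\le0 .
\end{equation}

The centre of the smallest enclosing ball is a convex combination of points of $x(\Sigma)$ on its boundary.
Hence $\max f_\xi>0$ for almost every $\xi$. We first estimate the left hand side of \eqref{wi}.

\begin{lem}\label{count}
If $\xi$ is good and $\max f_\xi>0$, then
$$\sum_p\eps(p)G(p,\xi)\ \ge\ 1-\sum_{p\text{ a local maximum}}\big(1-|x(p)|^2\big).$$
\end{lem}

\begin{proof}
Write $f=f_\xi$. If $t=f(p)>0$, then $G=1+(1-|x|^2)F'(t)$ by \eqref{ode}, and so $|x|^2\le G\le1$.
Since $\eps=1$ at the local maxima and $\eps\le0$ elsewhere,
$$\sum_{f(p)>0}\eps(p)G\ \ge\ \sum_{f(p)>0}\eps(p)-\sum_{p\text{ a local maximum}}\big(1-|x(p)|^2\big).$$
By \eqref{sum}, the first sum on the right equals $b(f,t)$ for small $t>0$, which is at least $1$.
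If $f(p)\le0$, then $G=F(0)f(p)$. Again by \eqref{sum},
$$\sum_{f(p)\le0}\eps(p)f(p)=\int_{-\infty}^0\big(b(f,t)-1\big)\,dt\ge0 .$$
Adding the two estimates proves the lemma.
\end{proof}

The right hand side of \eqref{wi} is controlled by the following inequality.

\begin{lem}\label{gauss}
Let $\xi$ be a standard Gaussian vector in a Euclidean space, and let $n,y$ be vectors in that space with $|n|=1$ and $|y|\le1$. Then
\begin{equation}\label{pt}
4\,\E\big[F(y\cdot\xi)(n\cdot\xi)_+\big]\le2-y\cdot n .
\end{equation}
If $|y|=1$, equality holds only for $y=n$.
\end{lem}

\begin{proof}
For $y=0$ both sides equal $2$. For each $t$, the function $\rho\mapsto F(\rho t)$ is convex on $[0,\infty)$.
So the left hand side is convex along each ray from $y=0$, and we may assume that $|y|=1$.

Write $c=y\cdot n=\cos\theta$ and $s=\sin\theta$, with $0\le\theta\le\pi$. The pair $(y\cdot\xi,n\cdot\xi)$ has the law of
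$(Z,cZ+sW)$, where $Z,W$ are independent standard normal variables. Using polar coordinates in the $(Z,W)$-plane, we find
$$4\,\E\big[\mathbf 1_{\{Z<0\}}F(Z)(cZ+sW)_+\big]=4\cdot\sqrt{\frac\pi2}\cdot\sqrt{\frac\pi2}\cdot\frac{1-c}{2\pi}=1-c .$$
For $t>0$, the product of $F(t)$ with the normal density is $\mathbb P(Z>t)$, and
$\int_0^\infty t\,\mathbb P(Z>t)\,dt=\frac14$. Since $2a_+=a+|a|$, we obtain
$$4\,\E\big[\mathbf 1_{\{Z>0\}}F(Z)(cZ+sW)_+\big]=\frac{c+J(c)}2,$$
where
$$J(c)=4\int_0^\infty\mathbb P(Z>t)\,\E|ct+sW|\,dt .$$
Thus \eqref{pt} is equivalent to $J(c)\le2-c$. The function $J$ is even, with $J(0)=4/\pi$ and $J(1)=1$.
It remains to prove that $J(c)<2-c$ for $0<\theta<\pi/2$.

We integrate $|ct+sW|$ over $0<t<Z$, use $\E[W|W|]=0$, and pass to polar coordinates again. This gives
\begin{align*}
J(c)&=\frac2c\,\E\big[\mathbf 1_{\{Z>0\}}(cZ+sW)\,|cZ+sW|\big]\\
&=\frac2{\pi c}\int_{-\pi/2}^{\pi/2}\cos(\alpha-\theta)\,|\cos(\alpha-\theta)|\,d\alpha
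=\frac1c\Big[1-\frac2\pi(\theta-\sin\theta\cos\theta)\Big].
\end{align*}
So we need
$$k(\theta):=\theta-\sin\theta\cos\theta-\frac\pi2(1-\cos\theta)^2>0 .$$
We have $k(0)=k(\pi/2)=0$, and $k'(\theta)=\sin^2\theta\,\big(2-\pi\tan\frac\theta2\big)$ changes sign once on $(0,\pi/2)$,
from positive to negative. Hence $k>0$ on this interval.
\end{proof}

\section{Smooth surfaces}

We now prove Theorems \ref{main} and \ref{general} in the smooth case.
For an analytic embedding with $R=1$, Lemmas \ref{weighted} and \ref{count} give
\begin{equation}\label{key}
1-\int_\Sigma(1-|x|^2)\,d\tau\ \le\ \frac1{2\pi}\int_\Sigma\int_{N_p}F(x\cdot\xi)\,(H\cdot\xi)_+\,d\gamma_p\,dA .
\end{equation}

This extends to all smooth immersions. Indeed, neither side changes when $\R^N$ is included in a larger space, so we may assume that $N\ge5$.
The surface has a real analytic structure, and $x$ is then a $C^2$ limit of analytic embeddings \cite[Chapter 2]{H}.
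Their smallest enclosing balls converge to the unit ball. After translations and dilations which tend to the identity, we may assume that they equal it.
The right hand side of \eqref{key} is continuous under $C^2$ convergence. So is the left hand side, because by \eqref{area}
$$d\tau=\frac1{2\pi}\Big(\int_{N_p}\mathbf 1_{\{B>0\}}\det B\,d\gamma_p\Big)dA ,$$
and $\mathbf 1_{\{B>0\}}\det B$ is a continuous function of $B$.

At a point where $H\ne0$, apply Lemma \ref{gauss} in $N_p$ with $n=H/|H|$ and $y=x^\perp$.
Since $\int_\Sigma H\cdot x\,dA=\int_\Sigma|\nabla x|^2dA=2A$, we obtain from \eqref{key} that
\begin{equation}\label{end}
1-\int_\Sigma(1-|x|^2)\,d\tau\ \le\ \frac1{8\pi}\int_\Sigma\big(2|H|-H\cdot x\big)\,dA=\frac{M-A}{4\pi}.
\end{equation}
This is \eqref{err} for $R=1$, and the general case follows by scaling.
The last assertion of Theorem \ref{general} and the second inequality in \eqref{strong} follow from
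$$\frac AR+4\pi R-\sqrt{16\pi A}=\frac{4\pi}R\Big(R-\sqrt{\frac A{4\pi}}\Big)^2 .$$

If $|x|\equiv1$, the error term vanishes and we get \eqref{strong}.
In this case $x^\perp=x$ and $H\cdot x=2$ at every point. If $M=A+4\pi$, then equality holds in \eqref{pt} everywhere, so $H=2x$.
Hence $M=2A$, which gives $A=4\pi$ and $\int|H|^2dA=16\pi$.
By the equality case of Willmore's inequality in arbitrary codimension \cite{C}, the surface is a round $2$-sphere.
The converse is clear. \qed

\section{Polyhedral surfaces}

In this section we prove \eqref{err} for polyhedral surfaces. Part (ii) of Theorem \ref{main} then follows,
because $\tau$ is supported on the locally extreme vertices.

All terms of \eqref{err} are continuous in the positions $x_v$ of the vertices.
We may therefore assume that the vectors $x_v-x_w$, for distinct unordered pairs of vertices, are nonzero and pairwise nonparallel.
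We normalise so that $R=1$, and take $F$ as in \eqref{F}.

(i) For a set $S$ of vertices, let $\beta(S)$ be the number of components of the subgraph of the $1$-skeleton induced by $S$.
Since $f_\xi$ is affine on each triangle, $b(f_\xi,t)=\beta(\{v\ |\ f_\xi(v)>t\})$.
Call $\xi$ good if it lies on none of the hyperplanes $\Pi_{vw}=(x_v-x_w)^\perp$. For good $\xi$ put
$$\eps(v)=\beta(S_v\cup\{v\})-\beta(S_v),\qquad S_v=\{w\ |\ f_\xi(w)>f_\xi(v)\}.$$
Then \eqref{sum} holds with sums over the vertices. Also $\eps(v)=1$ at the local maxima and $\eps(v)\le0$ at all other vertices.
These are the only properties of $\eps$ used in Lemma \ref{count}, so that lemma remains valid.

(ii) Almost every line parallel to the $i$-th axis crosses the hyperplanes $\Pi_{vw}$ one at a time.
Between crossings, \eqref{P1} holds, and \eqref{P2} holds without the term containing $B$.
At a crossing of $\Pi_{vw}$, let $t$ be the common height of $v$ and $w$, and let $S$ be the set of vertices above this height.
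By \eqref{P1}, the jump of $P'$ is $\kappa F(t)|(x_v-x_w)_i|$, where
$$\kappa=\beta(S\cup\{v\})+\beta(S\cup\{w\})-\beta(S)-\beta(S\cup\{v,w\}).$$
We apply \eqref{MV} to the graphs induced by $S\cup\{v\}$ and $S\cup\{w\}$.
If $vw$ is not an edge, their union is the graph induced by $S\cup\{v,w\}$, so $\kappa\le0$.
If $e=vw$ is an edge, adding it to the union removes at most one component, so $\kappa\le1$.
It removes none if the third vertex of one of the two triangles at $e$ belongs to $S$, and then again $\kappa\le0$.

Let $u_1,u_2$ be the unit vectors orthogonal to $e$ which point into these two triangles.
We have shown that positive jumps occur only on the cones
$$C_e=\{\xi\in\Pi_{vw}\ |\ \xi\cdot u_1\le0,\ \xi\cdot u_2\le0\}.$$
Now integrate by parts as in \eqref{ibp}, keeping these jumps. The projection of $\Pi_{vw}$ along the $i$-th axis has Jacobian
$|(x_v-x_w)_i|/\ell_e$. Summing over $i$ and using Lemma \ref{count}, we obtain
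\begin{equation}\label{pl}
1-\int_\Sigma(1-|x|^2)\,d\tau\ \le\ \sum_e\ell_e\int_{C_e}F(x_e\cdot\xi)\,\frac{e^{-|\xi|^2/2}}{(2\pi)^{N/2}}\,d\mathcal H^{N-1}(\xi),
\end{equation}
where $x_e$ is any point of the edge $e$.

(iii) Write $\Pi_{vw}=E\oplus E'$, where $E$ is a plane containing $u_1,u_2$ and $E'\perp E$.
The unit vectors of $C_e\cap E$ form an arc $I_e$ of length $\theta_e$ (a null set if $\theta_e=0$), and
$$\int_{I_e}n\,dn=-(u_1+u_2).$$
In polar coordinates on $E$, the integral over $C_e$ in \eqref{pl} becomes
$$\frac1{2\pi}\int_{I_e}\E\big[F(x_e\cdot\xi)(n\cdot\xi)_+\big]\,dn ,$$
where $\xi$ is a standard Gaussian vector in $\R n\oplus E'$. We apply Lemma \ref{gauss}, with $y$ the projection of $x_e$ to this space.
It follows that the right hand side of \eqref{pl} is at most
$$\frac1{8\pi}\sum_e\ell_e\big(2\theta_e+x_e\cdot(u_1+u_2)\big)=\frac{2M-2A}{8\pi}.$$
The last equality is the divergence theorem on each triangle. This proves \eqref{err}. \qed

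\begin{rem}\label{sharp}
Convex polyhedra inscribed in the unit sphere of $\R^3$ and converging to it have $(A,M)\to(4\pi,8\pi)$.
The tetrahedra with vertices $(\pm\delta,0,\sqrt{1-\delta^2})$ and $(0,\pm\delta,-\sqrt{1-\delta^2})$ have $R=1$, and
$(A,M)\to(0,4\pi)$ as $\delta\to0$. Both families give equality in the first inequality of \eqref{strong} in the limit.

On the other hand, the spheroid with semi-axes $1,1-\delta,1-\delta$ has $R=1$ and
$M-A-4\pi=-\frac{16\pi}{15}\delta^2+O(\delta^3)$.
So the error term in \eqref{err} cannot be dropped for general surfaces.
\end{rem}

\end{document}
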